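\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\ul}{\overline u}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title[Rotating fluids with an arbitrary rotation vector]{The fast rotation limit of viscous fluids\\ with an arbitrary rotation vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Leray solutions of the three-dimensional Navier--Stokes equations with a Coriolis term $\eps^{-1}u\wedge B(x)$, in an arbitrary open set and for arbitrary data of finite energy. The field $B\in L^6+L^\infty$ may vary in both length and direction. We describe the solutions up to a remainder tending strongly to zero, and we compute the force that the waves exert on the mean flow. This force vanishes when $\dv B=0$, and every weak limit then solves the Navier--Stokes equations projected on the kernel of the Coriolis operator. The conclusion fails for some smooth fields, arbitrarily close to a constant, with $\dv B\neq0$. For Lipschitz divergence-free fields, the limiting nonlinearity is carried by the closed field lines, and the limit is unique if $|B|$ is bounded below on them. For vertical fields we remove all regularity and non-degeneracy assumptions, and obtain strong local convergence in the whole space.
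\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the limit $\eps\to0$ in the system
\begin{equation}\label{NS}
\begin{aligned}
&\partial_t u+u\cdot\nabla u-\nu\Delta u+\frac1\eps\,u\wedge B+\nabla p=0,\qquad \dv u=0\quad\text{in }\R^+\times\Omega,\\
&u_{|\partial\Omega}=0,\qquad u_{|t=0}=u^0 .
\end{aligned}
\end{equation}
The viscosity $\nu>0$ is fixed, and $\Omega$ is any open subset of $M=M_1\times M_2\times M_3$, where each $M_j$ is a line or a circle. The choice $\Omega=M$ is allowed. The rotation vector $B=B(x)$, which may also be thought of as a magnetic field, is a given real vector field. We assume throughout that
$$B\in L^6(\Omega)+L^\infty(\Omega).$$

For constant $B$ the problem is well understood. In a periodic box, the filtering method of S.~Schochet \cite{Sch} leads to the two-dimensional Navier--Stokes equations: see E.~Grenier \cite{Gre} and A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN}. In the whole space the waves disperse. The book \cite{CDGG} gives an account of both situations.

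The study of variable fields was begun by I.~Gallagher and L.~Saint-Raymond \cite{GSR1}. They take $\Omega=M$ and $B=b(x_1,x_2)e_3$, with $b$ a smooth, non-vanishing, compactly supported perturbation of a constant, and they make geometric assumptions on the critical set and the level lines of $b$. In the later version \cite{GSR2}, the critical points of $b$ are non-degenerate and the weak limit solves a heat equation; see also the survey \cite{GSR3}. Their proof adapts the compensated compactness argument of P.-L.~Lions and N.~Masmoudi \cite{LM}. It has since been used for compressible fluids by E.~Feireisl, I.~Gallagher, D.~G\'erard-Varet and A.~Novotn\'y \cite{FGGN}, and for capillary fluids by F.~Fanelli \cite{Fa}. In \cite{Fa} the smoothness required of $b$ is lowered to a modulus of continuity for $\nabla b$, still under a non-degeneracy condition.

In all these works the direction of $B$ is fixed, and the cancellations are found by averaging in $x_3$. The case of a field with three components depending on three variables is raised at the end of the introduction of \cite{GSR1}. To our knowledge it has remained open, and it is the subject of this paper.

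\subsection{Waves and their interaction}

For a general field there is no explicit averaging operator. We use two other ingredients instead.

The first is that, because of the viscosity, only the eigenfunctions of the Coriolis operator which belong to $H^1$ are seen in the limit. This principle is due to P.~Constantin, A.~Kiselev, L.~Ryzhik and A.~Zlato\v s \cite{CKRZ} for linear dissipative equations. Their proof uses the RAGE theorem, which was applied to rotating fluids in \cite{FGN}. We use a Fourier transform in time, in the spirit of L.~Tartar \cite{Ta} and of G.~M\'etivier and S.~Schochet \cite{MS}.

The second ingredient is algebraic. If $\dv B=0$, the form $\int (u\wedge B)\cdot v$ is a cocycle on the Lie algebra of divergence-free fields, the Lichnerowicz cocycle. Its role in the inviscid version of \eqref{NS} is classical: see B.~Khesin and Yu.~Chekanov \cite{KC}, and the account in \cite{Ya}. The cocycle identity makes sense for $H^1$ fields, and we deduce from it that a wave cannot force the mean flow. For constant $B$ and smooth inertial modes, this last fact is a theorem of H.~Greenspan \cite{Gr}.

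\subsection{Main results}

Solutions and initial data are real, but other fields may be complex. We write $v^*$ for the complex conjugate, $a\cdot b=\sum a_jb_j$, $(u|v)=\int u\cdot v^*$ and $\|u\|=\|u\|_{L^2}$. Let $\VV$ be the space of smooth divergence-free fields with compact support in $\Omega$. Its closures in $L^2$ and in $H^1$ are denoted by $H$ and $V$, and their elements are extended by zero to $M$. We set
$$Q(a,b;\phi)=\int (a\cdot\nabla\phi)\cdot b\,dx,\qquad [a,b]=a\cdot\nabla b-b\cdot\nabla a .$$
We write $\R^+=[0,\infty)$ and $\T=\R/2\pi{\mathbf Z}$. Convergence in $L^2_{loc}$ means convergence in $L^2((0,T)\times D)$ for all $T>0$ and all bounded $D\subset M$.

A \emph{Leray solution} of \eqref{NS} with datum $u^0\in H$ is a field $\ue\in C_w(\R^+;H)\cap L^2_{loc}(\R^+;V)$ such that $\ue(0)=u^0$ and
\begin{gather}
\frac d{dt}(\ue|\phi)+\frac1\eps(\ue\wedge B|\phi)=F_\eps(\phi):=-\nu(\nabla\ue|\nabla\phi)+Q(\ue,\ue;\phi^*)
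\quad\text{for all }\phi\in V,\label{weak}\\
\|\ue(t)\|^2+2\nu\int_0^t\|\nabla\ue\|^2ds\le\|u^0\|^2\quad\text{for all }t\geq0.\label{energy}
\end{gather}
The Coriolis form is bounded and skew-symmetric on $V$, so the usual Galerkin construction provides such solutions. From now on $(\ue)$ is any family of Leray solutions with the same datum $u^0$.

For $\lambda\in\R$, the space of waves of frequency $\lambda$ is
$$E_\lambda=\{v\in V:\ (v\wedge B|\chi)=i\lambda(v|\chi)\ \text{ for all }\chi\in V\},$$
and the kernel is $K=E_0$. Thus $\phi\in V$ belongs to $K$ if and only if $\phi\wedge B$ is a gradient in $\Omega$. Let $H_\lambda$ be the closure of $E_\lambda$ in $H$, and $\Pi_\lambda$ the orthogonal projection onto $H_\lambda$. We shall see that these spaces are mutually orthogonal, so that $\Lambda=\{0\}\cup\{\lambda:E_\lambda\ne\{0\}\}$ is countable.

The expected limiting system, for an unknown $\ul\in C_w(\R^+;H_0)\cap L^2_{loc}(\R^+;K)$, is
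\begin{equation}\tag{$\LL$}
\frac d{dt}(\ul|\phi)+\nu(\nabla\ul|\nabla\phi)=Q(\ul,\ul;\phi)\quad\text{for all real }\phi\in K,\qquad \ul(0)=\Pi_0u^0 .
\end{equation}

\begin{Thm}\label{main}
Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{expansion}
\ue-\sum_{\lambda\in\Lambda}e^{-i\lambda t/\eps}v_\lambda\longrightarrow0\quad\text{strongly in }L^2_{loc},
\end{equation}
for some profiles $v_\lambda\in C_w(\R^+;H_\lambda)\cap L^2_{loc}(\R^+;E_\lambda)$ with $v_\lambda(0)=\Pi_\lambda u^0$. Along this subsequence $\ue$ converges weakly in $L^2_{loc}(\R^+;V)$ to $\ul=v_0$, and for all real $\phi\in K$,
\begin{equation}\label{averaged}
\frac d{dt}(\ul|\phi)+\nu(\nabla\ul|\nabla\phi)=Q(\ul,\ul;\phi)
+\sum_{\lambda\in\Lambda,\ \lambda>0}\frac1{i\lambda}\int B\cdot\nabla\det(\phi,v_\lambda,v_\lambda^*)\,dx .
\end{equation}
In particular, if $\dv B=0$ in $\Omega$, every weak limit point of $(\ue)$ solves $(\LL)$.
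\end{Thm}

The assumption $\dv B=0$ cannot be dropped from the last statement. The next result gives the exact condition.

\begin{Thm}\label{sharp}
The following properties of $(\Omega,B)$ are equivalent.
\begin{enumerate}
\item[(i)] For every $u^0\in H$, all weak limit points of families of Leray solutions solve $(\LL)$.
\item[(ii)] $\int B\cdot\nabla\det(\phi,v,v^*)\,dx=0$ for all $\phi\in K$, $\lambda>0$ and $v\in E_\lambda$.
\end{enumerate}
On $\T^3$ there are smooth fields $B$, arbitrarily close to $e_3$ in $C^\infty$, for which they fail. For each of these fields there is a smooth $u^0$ with $\Pi_0u^0=0$ such that no weak limit point of $(\ue)$ is zero.
\end{Thm}

We next describe $(\LL)$ in terms of the field lines. When $B$ is Lipschitz, let $\PP$ be the union of the periodic orbits of $\dot x=B(x)$ contained in $\Omega$. Zeros of $B$ count as periodic orbits.

\begin{Thm}\label{lines}
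Let $B$ be the restriction to $\Omega$ of a bounded Lipschitz field on $M$, with $\dv B=0$ in $\Omega$.
\begin{enumerate}
\item[(a)] For all real $u,\phi\in K$ one has $Q(u,u;\phi)=\int_\PP u\cdot[u,\phi]\,dx$. In particular, if $\PP$ has measure zero, $(\LL)$ is the linear heat equation on $K$.
\item[(b)] Assume that $|B|\ge c$ almost everywhere on $\PP$, for some $c>0$. Then $(\LL)$ has a unique solution $\ul$, and the whole family $(\ue)$ converges weakly to it. If $u^0\in H_0$, the convergence is strong in $L^\infty(0,T;H)\cap L^2(0,T;V)$ for all $T$.
\end{enumerate}
\end{Thm}

\begin{Rem}
We do not prove uniqueness of the limit for every divergence-free field. Such a statement would contain the uniqueness of Leray solutions, as the choice $B=0$ shows. A single line of zeros raises a similar problem. If $\Omega$ is the unit ball and $B=e_3\wedge x$, then $K$ consists of the axisymmetric fields of $V$, with swirl. Every axisymmetric Leray solution of the Navier--Stokes equations then solves \eqref{NS} for all $\eps$.
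\end{Rem}

Finally we return to vertical fields. Write $x=(x_h,x_3)$, $M_h=M_1\times M_2$ and $u_h^\perp=(u_2,-u_1)$. Given an open set $\Omega_h\subset M_h$ and a function $b$ on it, let $V_h$ be the two-dimensional analogue of $V$. Let $K_h$ be the space of $\phi\in V_h$ such that $b\phi^\perp$ is a gradient, and let $S$ be the union of those level sets $\{b=c\}$ which have positive measure.

\begin{Thm}\label{vertical}
Let $\Omega=\Omega_h\times M_3$ and $B=b(x_h)e_3$, where $b\in L^\infty(\Omega_h)$ and $b\neq0$ almost everywhere.
\begin{enumerate}
\item[(a)] If $M_3=\R$, then $\ue\rightharpoonup0$. The convergence is strong in $L^2_{loc}$, except possibly when $M_h$ is compact, $\Omega_h$ has full measure in it, and $b$ is constant.
\item[(b)] If $M_3=\T$, the conclusions of Theorem~\ref{lines}(b) hold. The limit is independent of $x_3$. Its third component solves
$$\partial_t\ul_3+\ul_h\cdot\nabla_h\ul_3-\nu\Delta_h\ul_3=0,\qquad \ul_{3|\partial\Omega_h}=0,$$
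and $\ul_h\in L^2_{loc}(\R^+;K_h)$ satisfies, for all real $\phi\in K_h$,
\begin{equation}\label{horizontal}
\frac d{dt}\int_{\Omega_h}\ul_h\cdot\phi+\nu\int_{\Omega_h}\nabla_h\ul_h:\nabla_h\phi
+\int_S(\rot_h\ul_h)(\ul_1\phi_2-\ul_2\phi_1)=0 .
\end{equation}
This is a linear heat equation as soon as all level sets of $b$ have measure zero.
\end{enumerate}
\end{Thm}

\begin{Rem}
The exception in (a) is needed: on $\T^2\times\R$ with constant $b$, the solutions $(u_h(t,x_3),0)$ rotate without dispersing.

Equation \eqref{horizontal} couples $S$ with its complement. The Dirichlet condition on the boundary of the region where $b$ is constant, stated in the early version \cite[Theorem 3]{GSR1}, does not hold in general. Indeed, let $b$ be radial on $\R^2$ and $u=(\nabla_h^\perp e^{\nu t\Delta_h}e^{-|x_h|^2},0)$. Both $u\cdot\nabla u$ and $u\wedge B$ are gradients, so $u$ solves \eqref{NS} on $\R^2\times\T$ for all $\eps$. It vanishes only at $x_h=0$.
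\end{Rem}

Section~\ref{sec:waves} establishes the expansion \eqref{expansion}. Section~\ref{sec:general} computes the interaction of the waves and completes the proofs of Theorems~\ref{main} and~\ref{sharp}. Theorems~\ref{lines} and~\ref{vertical} are proved in Sections~\ref{sec:lines} and~\ref{sec:vertical}.

\section{The singular perturbation and its waves}\label{sec:waves}

\subsection{Uniform bounds}

Fix $T>0$. We have $V\subset L^2\cap L^6$ and
\begin{equation}\label{GN}
\|v\|_{L^4}\le C\|v\|^{1/4}\|v\|_V^{3/4},\qquad |Q(a,b;\phi)|\le\|a\|_{L^4}\|b\|_{L^4}\|\nabla\phi\| .
\end{equation}
By \eqref{energy}, $\|\ue\|_{L^2(0,T;V)}\le C_T$. Hence $F_\eps(\phi)$ is bounded, uniformly in $\eps$, in $L^{4/3}(0,T)$ if $\phi\in V$, and in $L^2(0,T)$ if $\phi\in\VV$.

\subsection{The eigenspaces}

By skew-symmetry,
\begin{equation}\label{adjoint}
(u\wedge B|\phi)=i\lambda(u|\phi)\qquad\text{for }u\in V,\ \phi\in E_\lambda .
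\end{equation}
Taking $u\in E_\mu$ shows that $H_\mu\perp H_\lambda$ if $\mu\neq\lambda$. Also $E_{-\lambda}=E_\lambda^*$. Put
$$a_\lambda(v,\chi)=(v\wedge B|\chi)-i\lambda(v|\chi),$$
and fix a sequence $(\chi_j)$ in $\VV$ which is dense in $V$. The point of the next lemma is its uniformity in $\lambda$.

\begin{Lem}\label{uniform}
Let $\psi\in H$ be orthogonal to every $E_\lambda$, and let $\eta>0$. There is an integer $n$ such that
$$|(v|\psi)|\le\eta\|v\|_V+n\sum_{j\le n}|a_\lambda(v,\chi_j)|\qquad\text{for all }v\in V,\ \lambda\in\R .$$
\end{Lem}

\begin{proof}
Otherwise there are $\lambda_n\in\R$ and $v_n\in V$ with $\|v_n\|_V=1$, $|(v_n|\psi)|\ge\eta$, and $a_{\lambda_n}(v_n,\chi_j)\to0$ for each $j$. We may assume that $v_n\rightharpoonup v$ in $V$ and $\lambda_n\to\lambda\in[-\infty,\infty]$. If $\lambda$ is finite, then $v\in E_\lambda$. If it is infinite, dividing by $\lambda_n$ gives $(v|\chi_j)=0$ for all $j$, so $v=0$. In both cases $(v|\psi)=0$, a contradiction.
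\end{proof}

\begin{Prop}\label{nowave}
If $\psi\in H$ is orthogonal to every $E_\lambda$, then $(\ue|\psi)\to0$ strongly in $L^2(0,T)$.
\end{Prop}

\begin{proof}
Let $\theta\in C_c^\infty((0,T))$ with $0\le\theta\le1$, and set $w=\theta\ue$. By \eqref{weak},
$$\eps\frac d{dt}(w|\chi_j)+(w\wedge B|\chi_j)=\eps g_j,\qquad g_j=\theta'(\ue|\chi_j)+\theta F_\eps(\chi_j),$$
and $g_j$ is bounded in $L^2(\R)$ uniformly in $\eps$. After a Fourier transform in time this reads
$$a_{-\eps\tau}(\widehat w(\tau),\chi_j)=\eps\,\widehat g_j(\tau).$$
Apply Lemma~\ref{uniform} with $v=\widehat w(\tau)$ and $\lambda=-\eps\tau$. Plancherel's theorem gives
$$\|\theta(\ue|\psi)\|_{L^2(\R)}\le\eta C_T+n\eps\sum_{j\le n}\|g_j\|_{L^2(\R)} .$$
Let $\eps\to0$ and then $\eta\to0$. The cut-off $\theta$ can be removed because $(\ue|\psi)$ is uniformly bounded.
\end{proof}

\subsection{Decomposition along the eigenspaces}

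By a diagonal extraction we may assume that, for all $\lambda\in\Lambda$,
$$e^{i\lambda t/\eps}\ue\rightharpoonup v_\lambda\quad\text{in }L^2_{loc}(\R^+;V).$$
Since $\ue$ is real, $v_{-\lambda}=v_\lambda^*$. Equation \eqref{weak} can be written
\begin{equation}\label{filtered}
\frac d{dt}(e^{i\lambda t/\eps}\ue|\phi)+\frac1\eps a_\lambda(e^{i\lambda t/\eps}\ue,\phi)=e^{i\lambda t/\eps}F_\eps(\phi).
\end{equation}
Multiplying by $\eps$ and passing to the limit, we find that $v_\lambda(t)\in E_\lambda$ for almost every $t$.

If $\phi\in E_\lambda$, the singular term in \eqref{filtered} vanishes by \eqref{adjoint}. Ascoli's theorem and a density argument then show that $v_\lambda$ has a representative in $C_w(\R^+;H_\lambda)$ such that
\begin{equation}\label{ascoli}
(e^{i\lambda t/\eps}\ue|\phi)\to(v_\lambda|\phi)\quad\text{uniformly on $[0,T]$, for all }\phi\in H_\lambda .
\end{equation}
In particular $v_\lambda(0)=\Pi_\lambda u^0$, and $\sum_\lambda\|v_\lambda(t)\|^2\le\|u^0\|^2$ for all $t$ by Bessel's inequality. The orthogonal series $U_\eps=\sum_\lambda e^{-i\lambda t/\eps}v_\lambda$ therefore converges in $H$ for each $t$.

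For a finite set $I\subset\Lambda$, let $U_\eps^I$ be the corresponding partial sum, and write $X=L^2(0,T;V)$. Both $(\ue|U^I_\eps)_X$ and $\|U_\eps^I\|_X^2$ tend to $\sum_I\|v_\lambda\|_X^2$, the latter by the Riemann--Lebesgue lemma. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bessel}
\sum_{\lambda\in\Lambda}\|v_\lambda\|_X^2\le C_T^2,\qquad\lim_{\eps\to0}\|U^I_\eps\|_X\le C_T .
\end{equation}

\begin{Prop}\label{strong}
For every bounded open set $D\subset M$,
$$\lim_{I\uparrow\Lambda}\ \limsup_{\eps\to0}\|\ue-U_\eps^I\|_{L^2(0,T;L^4(D))}=0,$$
and \eqref{expansion} holds.
\end{Prop}

\begin{proof}
We first note that $(\ue-U_\eps|\psi)\to0$ in $L^2(0,T)$ for every $\psi\in H$. This follows from \eqref{ascoli} if $\psi$ belongs to some $H_\lambda$, and from Proposition~\ref{nowave} if $\psi$ is orthogonal to all of them. Such vectors span a dense subspace of $H$, and $\ue-U_\eps$ is bounded in $L^\infty(\R^+;H)$.

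Next, $\delta_I=\|U_\eps-U_\eps^I\|_{L^2(0,T;H)}$ is independent of $\eps$ by orthogonality, and tends to $0$ as $I\uparrow\Lambda$.

Finally, the restriction map $V\to L^4(D)$ is compact. Arguing by contradiction as in Lemma~\ref{uniform}, we find for each $\eta>0$ an integer $n$ such that
$$\|v\|_{L^4(D)}\le\eta\|v\|_V+n\sum_{j\le n}|(v|\chi_j)|\qquad\text{for all }v\in V.$$
Taking $v=\ue-U_\eps^I$, we obtain
$$\limsup_{\eps\to0}\|\ue-U_\eps^I\|_{L^2(0,T;L^4(D))}\le2\eta C_T+n\delta_I\sum_{j\le n}\|\chi_j\| .$$
Let $I\uparrow\Lambda$ and then $\eta\to0$. This proves the first assertion, and \eqref{expansion} follows since $\delta_I\to0$.
\end{proof}

\section{The case of a general vector field $B$: the averaged equation}\label{sec:general}

\subsection{The coupling between waves}

For real $\phi$, the action on $\phi$ of a wave $v$ and its conjugate is measured by
$$R(v,\phi)=Q(v,v^*;\phi)+Q(v^*,v;\phi).$$

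\begin{Prop}\label{coupling}
Let $\phi\in K$ be real and $v\in E_\lambda$. Then
$$i\lambda R(v,\phi)=\int B\cdot\nabla\det(\phi,v,v^*)\,dx .$$
The right-hand side is zero if $\dv B=0$.
\end{Prop}

\begin{proof}
Let $a,b,c\in\VV$. For a constant vector $e$, Cramer's rule reads
$$\det(a,b,c)\,e=\sum_{\rm cyc}\big(e\cdot(b\wedge c)\big)\,a,$$
the sum being over the cyclic permutations of $(a,b,c)$. Taking the divergence, and using that $e$ is arbitrary, we get
$$\nabla\det(a,b,c)=\sum_{\rm cyc}a\cdot\nabla(b\wedge c)=\sum_{\rm cyc}[a,b]\wedge c .$$
Consequently
\begin{equation}\label{cocycle}
\sum_{\rm cyc}\int[a,b]\cdot(c\wedge B)\,dx=\int B\cdot\nabla\det(a,b,c)\,dx,
\end{equation}
and both sides vanish if $\dv B=0$. A product of two fields and the gradient of a third defines a continuous trilinear map from $V^3$ to $L^1\cap L^{6/5}$. As $B\in L^\infty+L^6$, both statements extend by density to $a,b,c\in V$.

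Suppose now that $c\in E_\gamma$ and $a,b\in V$. We claim that
\begin{equation}\label{bracket}
\int[a,b]\cdot(c\wedge B)\,dx=i\gamma\int[a,b]\cdot c\,dx .
\end{equation}
If $a,b\in\VV$, then $[a,b]\in\VV$ and this is the definition of $E_\gamma$. The general case follows from the same continuity property.

Apply \eqref{cocycle} and \eqref{bracket} to $(\phi,v,v^*)\in E_0\times E_\lambda\times E_{-\lambda}$. This gives
\begin{align*}
\int B\cdot\nabla\det(\phi,v,v^*)\,dx&=-i\lambda\int[\phi,v]\cdot v^*\,dx+i\lambda\int[v^*,\phi]\cdot v\,dx\\
&=i\lambda\Big(R(v,\phi)-\int\phi\cdot\nabla|v|^2dx\Big).
\end{align*}
The last integral is zero because $\phi\in V$.
\end{proof}

\subsection{The limit in the nonlinear term}

\begin{proof}[Proof of Theorem~\ref{main}]
Only \eqref{averaged} remains to be proved. Let $\phi\in K$ be real. We split the integral defining $Q$ between a large ball $D$ and its complement. By \eqref{GN} and \eqref{bessel},
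\begin{multline*}
\limsup_{\eps\to0}\|Q(\ue,\ue;\phi)-Q(U_\eps^I,U_\eps^I;\phi)\|_{L^1(0,T)}\\
\le C\|\nabla\phi\|\limsup_{\eps\to0}\|\ue-U_\eps^I\|_{L^2(0,T;L^4(D))}+C\|\nabla\phi\|_{L^2(M\setminus D)},
\end{multline*}
with $C$ independent of $I$ and $D$. By Proposition~\ref{strong}, the left-hand side tends to zero as $I\uparrow\Lambda$.

If $I=-I$, the Riemann--Lebesgue lemma shows that $Q(U_\eps^I,U_\eps^I;\phi)$ converges weakly in $L^1(0,T)$ to $\sum_IQ(v_\lambda,v_{-\lambda};\phi)$. The full series converges absolutely in $L^1(0,T)$ by \eqref{bessel}. Therefore
$$Q(\ue,\ue;\phi)\rightharpoonup Q(\ul,\ul;\phi)+\sum_{\lambda>0}R(v_\lambda,\phi)\quad\text{in }L^1(0,T).$$
The singular term in \eqref{weak} is zero by \eqref{adjoint}, and the remaining terms are linear. Proposition~\ref{coupling} now gives \eqref{averaged}, as well as the last assertion of the theorem.
\end{proof}

\subsection{A mean flow created by waves}

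\begin{proof}[Proof of Theorem~\ref{sharp}]
Theorem~\ref{main} shows that (ii) implies (i). If (ii) fails, then by Proposition~\ref{coupling} there are $\lambda>0$, $v\in E_\lambda$ and a real $\phi\in K$ with $R(v,\phi)\ne0$. Take $u^0=v+v^*$, so that $\Pi_0u^0=0$. We shall prove that no weak limit point $\ul$ solves $(\LL)$. In particular $\ul\neq0$.

Put $W_\eps=e^{-i\lambda t/\eps}v+e^{i\lambda t/\eps}v^*$ and $w_\eps=\ue-W_\eps$. Since $v\perp v^*$, we have $\|W_\eps(t)\|=\|u^0\|$. By \eqref{filtered} and \eqref{GN},
$$\Big|\frac d{dt}(\ue|W_\eps)\Big|\le2|F_\eps(v)|\le C\big(1+\|\nabla\ue\|^{3/2}\big).$$
Expanding $\|w_\eps\|^2$, and using \eqref{energy} and Young's inequality, we get
$$\|w_\eps(t)\|^2+\nu\int_0^t\|\nabla\ue\|^2ds\le Ct .$$
Thus $\int_0^t\|w_\eps\|_V^2\le Ct$, and \eqref{GN} yields $\int_0^t\|w_\eps\|_{L^4}^2\le Ct^{5/4}$, uniformly in $\eps$. It follows that, for $t\le1$,
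$$\limsup_{\eps\to0}\Big|\int_0^tQ(\ue,\ue;\phi)\,ds-tR(v,\phi)\Big|\le Ct^{9/8}.$$
Along the subsequence defining $\ul$ we have $w_\eps\rightharpoonup\ul$, so that $\int_0^t\|\ul\|^2_{L^4}\le Ct^{5/4}$ as well. If $\ul$ solved $(\LL)$, then \eqref{weak} and \eqref{ascoli} would give
$$\lim_{\eps\to0}\int_0^tQ(\ue,\ue;\phi)\,ds=\int_0^tQ(\ul,\ul;\phi)\,ds=O(t^{5/4}).$$
Dividing by $t$ and letting $t\to0$, we would obtain $R(v,\phi)=0$, a contradiction.

It remains to give the example on $\T^3$. For $\delta>0$ define
$$g=\delta\sqrt2\,\sin x_3,\qquad m=\delta^{-2}\Big(1+\frac12\sin2x_3\Big),\qquad b=\Big(\frac m{1+m}\Big)^{1/2},$$
$$B=(bg,0,b),\qquad\phi=(g,0,1),\qquad v=\Big(-mg,-\frac{img}b,1\Big).$$
Then $B\to e_3$ in $C^\infty$ as $\delta\to0$. The fields $\phi$ and $v$ are divergence-free, and $\phi\wedge B=0$. Since $b(1+m)=m/b$,
$$v\wedge B-iv=\big(0,0,i(mg^2-1)\big).$$
This is a gradient, because $mg^2$ depends only on $x_3$ and has mean $1$. Hence $\phi\in K$ and $v\in E_1$, while
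$$R(v,\phi)=-2\int_{\T^3}mgg'\,dx=-4\pi^3\neq0 .\qedhere$$
\end{proof}

\section{The case of a Lipschitz vector field $B$: closed field lines}\label{sec:lines}

All fields in this section are real.

\subsection{A criterion for uniqueness}

The following lemma is the classical two-dimensional energy argument. It requires no regularity of $B$.

\begin{Lem}\label{unique}
Assume that $\dv B=0$ and that
\begin{equation}\label{twoD}
|Q(u,u;\phi)|\le C\|u\|\,\|u\|_V\|\phi\|_V\qquad\text{for all }u,\phi\in K .
\end{equation}
Then the conclusions of Theorem~\ref{lines}(b) hold.
\end{Lem}

\begin{proof}
Theorem~\ref{main} provides a solution of $(\LL)$. By \eqref{twoD}, any solution has its time derivative in $L^2_{loc}(\R^+;K')$. It is therefore continuous in $H_0$, may be used as a test function, and satisfies the energy equality \cite[Ch.~III, Lemma 1.2]{Te}. The difference $w=\ul-\ul'$ of two solutions satisfies
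$$\frac12\frac d{dt}\|w\|^2+\nu\|\nabla w\|^2=-Q(w,w;\ul)\le\nu\|w\|_V^2+C\|\ul\|_V^2\|w\|^2 .$$
Gronwall's lemma gives $w=0$. Hence the whole family converges weakly.

If $u^0\in H_0$, then \eqref{energy} and the energy equality for $\ul$ give
$$\|(\ue-\ul)(t)\|^2+2\nu\int_0^t\|\nabla(\ue-\ul)\|^2\le2\|u^0\|^2-2(\ue(t)|\ul(t))-4\nu\int_0^t(\nabla\ue|\nabla\ul).$$
The right-hand side tends to zero uniformly on $[0,T]$. Here we use \eqref{ascoli} with the compactness of $\ul([0,T])$ in $H_0$, the equicontinuity of the last integral, and again the energy equality.
\end{proof}

\subsection{The kernel and the flow of $B$}

For the rest of this section $B$ is as in Theorem~\ref{lines}. Its flow $X_t$ consists of bi-Lipschitz maps of $M$. Let $\Omega_*$ be the Borel set of points whose whole orbit lies in $\Omega$. By Liouville's formula, $X_t$ preserves Lebesgue measure on $\Omega_*$. For almost every $x$, the equation $\dot J_t=DB(X_tx)J_t$, $J_0=\mathrm{Id}$, defines invertible matrices $J_t(x)$, and $B(X_tx)=J_t(x)B(x)$.

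We call a function $f$ \emph{invariant} if, for each $t$, $f\circ X_t=f$ almost everywhere. A set is invariant if its indicator function is.

\begin{Lem}\label{flow}
Let $\phi\in K$, and write $\phi\wedge B=\nabla p$ with $p\in H^1_{loc}(\Omega)$. Then $[B,\phi]=0$ and, for each $t$, $\phi\circ X_t=J_t\phi$ almost everywhere. Moreover $\phi=0$ almost everywhere outside $\Omega_*$, and $p$ is invariant on $\Omega_*$.
\end{Lem}

\begin{proof}
In $\Omega$ we have $[B,\phi]=\rot(\phi\wedge B)=0$. Outside $\Omega$, both $\phi$ and $\nabla\phi$ vanish almost everywhere.

Let $\phi_n\in\VV$ converge to $\phi$ in $H^1$. By Fubini's theorem we may extract a subsequence such that, for almost every $x$, the functions $t\mapsto\phi_n(X_tx)$ converge in $H^1_{loc}(\R)$, hence locally uniformly. Their limit $y$ satisfies $y(0)=\phi(x)$ and
$$\dot y=(B\cdot\nabla\phi)(X_tx)=DB(X_tx)\,y .$$
Thus $y(t)=J_t(x)\phi(x)$, which gives the formula for $\phi\circ X_t$. If $X_tx\notin\Omega$ for some $t$, then $y(t)=0$, and so $\phi(x)=0$.

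Finally $B\cdot\nabla p=0$. The same approximation argument, on compact subsets of $\Omega$, shows that $p$ is invariant on $\Omega_*$.
\end{proof}

\subsection{The averaged equation away from closed lines}

Set $N=\Omega_*\setminus\PP$. On this set $B\neq0$ and the orbits are injective curves.

\begin{Lem}\label{length}
The orbit of almost every point of $N$ has infinite length.
\end{Lem}

\begin{proof}
Let $\ell(x)=\int_0^\infty|B(X_tx)|\,dt$ and $Z=\{x\in N:\ \operatorname{dist}(x,0)+\ell(x)\le r\}$, with $r>0$ arbitrary. The set $Z$ has finite measure and $X_1(Z)\subset Z$. Since $X_1$ preserves measure, $X_1(Z)=Z$ up to a null set, so $\int_Z(\ell-\ell\circ X_1)\,dx=0$. The integrand is positive, hence $|Z|=0$.
\end{proof}

We recall two facts from geometric measure theory \cite[3.1.8, 3.2.11]{Fe}. Let $F=(f,g):A\to\R^2$ be approximately differentiable almost everywhere on a measurable set $A\subset M$. First, $A$ has a subset $A'$ of full measure which is a countable union of measurable sets on which $F$ is Lipschitz. Second, the coarea formula
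\begin{equation}\label{coarea}
\int_E|\nabla f\wedge\nabla g|\,dx=\int_{\R^2}{\mathcal H}^1\big(E\cap F^{-1}(y)\big)\,dy
\end{equation}
holds for all measurable $E\subset A'$. Sobolev functions are approximately differentiable almost everywhere. Approximate gradients obey the chain rule, and they agree almost everywhere on any set where the functions agree.

\begin{Lem}\label{integrals}
Let $A\subset N$ be invariant, and let $f,g$ be invariant functions on $A$, approximately differentiable almost everywhere. If $\nabla f\wedge\nabla g\in L^1(A)$, then $\nabla f\wedge\nabla g=0$ almost everywhere on $A$.
\end{Lem}

\begin{proof}
By Fubini's theorem and Lemma~\ref{length}, there is a set $A''\subset A'$ of full measure with the following property. For $x\in A''$, the orbit of $x$ has infinite length, and for almost every $t$ one has $X_tx\in A'$ and $F(X_tx)=F(x)$. Hence ${\mathcal H}^1(A'\cap F^{-1}(y))=\infty$ for all $y\in F(A'')$. By \eqref{coarea} with $E=A'$, the set $F(A'')$ is null. Now apply \eqref{coarea} with $E=A''$.
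\end{proof}

\begin{Prop}\label{commute}
If $u,\phi\in K$, then $[u,\phi]=0$ almost everywhere outside $\PP$.
\end{Prop}

\begin{proof}
By Lemma~\ref{flow} it suffices to work on $N$. All identities below hold almost everywhere. Write $\phi\wedge B=\nabla p$ and $u\wedge B=\nabla q$. Then
$$\nabla q\wedge\nabla p=\det(u,\phi,B)\,B\in L^1,$$
so $\det(u,\phi,B)=0$ on $N$ by Lemma~\ref{integrals}.

Consider the set $A=\{x\in N:\ \phi\wedge B\ne0\}$. On it we can write $u=\alpha\phi+\beta B$. The coefficients are smooth functions of $(u,\phi,B)$, so they are approximately differentiable. Since $u$, $\phi$ and $B$ are all transported by the invertible matrices $J_t$, the set $A$ and the functions $\alpha,\beta$ are invariant. From
$$0=[B,u]=(B\cdot\nabla\alpha)\phi+(B\cdot\nabla\beta)B,\qquad 0=\dv u=\phi\cdot\nabla\alpha+B\cdot\nabla\beta,$$
we get $B\cdot\nabla\beta=0$ and $\phi\cdot\nabla\alpha=0$. Therefore
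$$[\phi,u]=(\phi\cdot\nabla\beta)B=(\phi\wedge B)\wedge\nabla\beta=\nabla p\wedge\nabla\beta\quad\text{on }A .$$
As $[\phi,u]\in L^1$, Lemma~\ref{integrals} shows that $[\phi,u]=0$ on $A$. By symmetry the same is true where $u\wedge B\ne0$.

On the rest of $N$ we have $u=\beta B$ and $\phi=\gamma B$. The relations $[B,u]=[B,\phi]=0$ give $B\cdot\nabla\beta=B\cdot\nabla\gamma=0$, and again $[\phi,u]=0$.
\end{proof}

Since $\int u\cdot(\phi\cdot\nabla u)=0$, we have $Q(u,u;\phi)=\int u\cdot[u,\phi]$. Proposition~\ref{commute} thus proves Theorem~\ref{lines}(a).

\subsection{A two-dimensional estimate on closed lines}

\begin{Lem}\label{lady}
Let $c>0$ and $G=\{x\in M:|B(x)|\ge c/2\}$. Then $\|u\|^2_{L^4(G)}\le C\|u\|\,\|u\|_V$ for all $u\in K$.
\end{Lem}

\begin{proof}
For $x_0\in G$ consider $\Psi(y,s)=X_s(x_0+y)$, where $y\perp B(x_0)$ and $|y|,|s|<\rho$. It differs from the affine map $x_0+y+sB(x_0)$ by a map with Lipschitz constant $O(\rho)$. For small $\rho$ it is therefore bi-Lipschitz, and its image contains a ball $D(x_0,2r)$. The numbers $\rho$, $r$ and the Lipschitz constants can be chosen independent of $x_0$.

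Let $\theta$ be a cut-off function supported in $D(x_0,2r)$ and equal to $1$ on $D(x_0,r)$, and let $f=(\theta u)\circ\Psi$. The Sobolev inequality, after rescaling each variable separately, gives
$$\|f\|_{L^4}^4\le\|f\|\,\|f\|_{L^6}^3\le C\|f\|\,\|\partial_sf\|\,\|\partial_{y_1}f\|\,\|\partial_{y_2}f\| .$$
Now $\partial_sf=(B\cdot\nabla(\theta u))\circ\Psi$, and $|B\cdot\nabla(\theta u)|\le C|u|$ because $B\cdot\nabla u=u\cdot\nabla B$. Hence
$$\|u\|^4_{L^4(D(x_0,r))}\le C\|u\|^2\,\|u\|^2_{H^1(D(x_0,2r))} .$$
It remains to sum over a maximal $r$-separated set of points $x_0\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}(b)]
Choose a bounded Lipschitz function $\zeta$, equal to $1$ where $|B|\ge c$ and to $0$ outside $G$. For $u,\phi\in K$, Proposition~\ref{commute} gives
$$Q(u,u;\phi)=\int\zeta\,u\cdot[u,\phi]\,dx=\int\zeta\,(u\cdot\nabla\phi)\cdot u\,dx+\frac12\int|u|^2\phi\cdot\nabla\zeta\,dx .$$
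This is bounded by $C\|u\|^2_{L^4(G)}\|\phi\|_V$. So \eqref{twoD} follows from Lemma~\ref{lady}, and Lemma~\ref{unique} applies.
\end{proof}

\section{The case of a vertical vector field $B$}\label{sec:vertical}

We now prove Theorem~\ref{vertical}. Note that $\dv B=0$. Let $(\cdot|\cdot)_h$ be the scalar product of $L^2(\Omega_h)$, for which the operator $A_\lambda w=bw^\perp-i\lambda w$ is skew-adjoint.

Let $v\in E_\lambda$. We use the test fields $(\theta'(x_3)\chi,-\theta(x_3)\dv_h\chi)$, with $\theta\in C_c^\infty(M_3)$ and $\chi\in C_c^\infty(\Omega_h)^2$. They belong to $\VV$, and by density we obtain
\begin{equation}\label{fibre}
\partial_3(A_\lambda v_h|\chi)_h=i\lambda(v_3|\dv_h\chi)_h\qquad\text{for all }\chi\in H^1_0(\Omega_h)^2 .
\end{equation}
For $\lambda=0$ this gives $\partial_3v_h=0$, since $b\ne0$ almost everywhere. Then $\partial_3^2v_3=0$ by incompressibility, so $\partial_3v_3=0$. Elements of $K$ are thus independent of $x_3$.

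\subsection{Strong convergence when $M_3=\R$}

In this case $K=\{0\}$, so $\ue\rightharpoonup0$. In view of \eqref{expansion}, part (a) follows from the next statement.

\begin{Prop}
If $M_3=\R$ and $E_\lambda\ne\{0\}$ for some $\lambda\ne0$, then $M_h$ is compact, $\Omega_h$ has full measure in it, and $b$ is constant.
\end{Prop}

\begin{proof}
Let $v\in E_\lambda\setminus\{0\}$, and let $\widehat v(k)$ be its Fourier transform in $x_3$. For $k$ in a set $\Sigma\subset\R\setminus\{0\}$ of full measure, we have $\widehat v(k)\in H^1_0(\Omega_h)^3$ and, by \eqref{fibre} and separability,
$$\dv_h\widehat v_h(k)=-ik\widehat v_3(k),\qquad k(A_\lambda\widehat v_h(k)|\chi)_h=\lambda(\widehat v_3(k)|\dv_h\chi)_h\quad\text{for all }\chi\in H^1_0(\Omega_h)^2 .$$
For $k,k'\in\Sigma$, the choice $\chi=\widehat v_h(k')$ gives
$$(A_\lambda\widehat v_h(k)|\widehat v_h(k'))_h=i\lambda\frac{k'}k(\widehat v_3(k)|\widehat v_3(k'))_h .$$
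Exchanging $k$ and $k'$ and using skew-adjointness, we obtain the same identity with $k/k'$ in place of $k'/k$. Hence $\widehat v_3(k)\perp\widehat v_3(k')$ whenever $k^2\ne k'^2$. As $L^2(\Omega_h)$ is separable, $\widehat v_3(k)=0$ for all but countably many $k\in\Sigma$. We conclude that
$$v_3=0,\qquad\dv_hv_h=0,\qquad bv_h^\perp=i\lambda v_h .$$

The last relation implies $v_1^2+v_2^2=0$, so almost every point lies in one of the two sets $\{v_1=\pm iv_2\}$. Almost everywhere on such a set $\nabla v_1=\pm i\nabla v_2$, whence $\rot_hv_h=\mp i\dv_hv_h=0$. The extension of $v_h$ by zero belongs to $H^1(M)$, and therefore
$$\|\nabla_hv_h\|^2=\|\dv_hv_h\|^2+\|\rot_hv_h\|^2=0 .$$
Thus $v$ is a non-zero function of $x_3$ alone, which is square integrable on $M$ and vanishes outside $\Omega$. This forces $M_h$ to be compact and $\Omega_h$ to have full measure. The relation $bv_h^\perp=i\lambda v_h$ then shows that $b$ is constant.
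\end{proof}

\subsection{The averaged equation when $M_3=\T$}

Averaging elements of $\VV$ in $x_3$, we see that
$$K=\{\phi=\phi(x_h):\ \phi_h\in K_h,\ \phi_3\in H_0^1(\Omega_h)\}.$$
The two-dimensional inequality $\|u\|_{L^4}^2\le C\|u\|\,\|u\|_{H^1}$ gives \eqref{twoD}, so Lemma~\ref{unique} applies.

Vertical test fields in $(\LL)$ yield the equation for $\ul_3$. Horizontal test fields yield \eqref{horizontal} with $\Omega_h$ in place of $S$, because $u_h\cdot\nabla_hu_h=\frac12\nabla_h|u_h|^2-(\rot_hu_h)u_h^\perp$. The following proposition therefore completes the proof of Theorem~\ref{vertical}.

\begin{Prop}
If $u,\phi\in K_h$ are real, then $d=u_1\phi_2-u_2\phi_1$ vanishes almost everywhere outside $S$.
\end{Prop}

\begin{proof}
All derivatives in this proof are horizontal. Let $b_\delta=b*\kappa_\delta$ be a mollification of $b$. The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states that, for a divergence-free $u\in H^1_{loc}$ and $b\in L^4_{loc}$,
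$$u\cdot\nabla b_\delta-\dv(bu)*\kappa_\delta\to0\quad\text{in }L^{4/3}_{loc}.$$
By definition of $K_h$ we have $\dv(bu)=\dv(b\phi)=0$ in $\Omega_h$. Since $u,\phi\in L^4$, it follows that
$$d\,\nabla b_\delta=(u\cdot\nabla b_\delta)\phi^\perp-(\phi\cdot\nabla b_\delta)u^\perp\to0\quad\text{in }L^1_{loc}(\Omega_h).$$
Let $\zeta$ be smooth and supported in a small disc $D\Subset\Omega_h$, and put $f=\zeta d\in W^{1,1}$. For $\Gamma\in C^1(\R)$, passing to the limit in $\nabla(\Gamma(b_\delta)f)$ gives
$$\nabla(\Gamma(b)f)=\Gamma(b)\nabla f .$$
This identity is stable under bounded pointwise limits of $\Gamma$. It therefore holds when $\Gamma$ is the indicator function of a Borel set $I\subset\R$. The embedding $W^{1,1}_0(D)\subset L^2(D)$ then yields
$$\int_{\{b\in I\}}|f|\le C\,|D\cap\{b\in I\}|^{1/2}\int_{\{b\in I\}}|\nabla f| .$$

Let ${\mathcal C}$ be the countable set of values $c$ such that $|\{b=c\}|>0$. The measure $I\mapsto|D\cap\{b\in I\}|$ has no atoms in $\R\setminus{\mathcal C}$. For any $\eta>0$ we can thus divide $\R\setminus{\mathcal C}$ into finitely many Borel sets of measure at most $\eta$. Summing over these sets, we obtain
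$$\int_{D\setminus S}|f|\le C\eta^{1/2}\|\nabla f\|_{L^1}.$$
Since $\eta$ and $\zeta$ are arbitrary, the result follows.
\end{proof}

\end{document}
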